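\documentclass[journal, twocolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\GF}{{\mathrm{GF}}}
\newcommand{\code}{{\mathcal{C}}}
\newcommand{\Code}{{\mathbb{C}}}
\newcommand{\Arcs}{{\mathcal{A}}}
\newcommand{\Lists}{{\mathcal{F}}}
\newcommand{\Pat}{{\mathcal{S}}}
\newcommand{\Spaces}{{\mathcal{U}}}
\newcommand{\Ent}{{\mathsf{H}}}
\newcommand{\Exp}{{\mathsf{E}}}
\newcommand{\Prob}{{\mathsf{Prob}}}
\newcommand{\Span}{{\mathsf{span}}}
\newcommand{\bldj}{{\bm{j}}}
\newcommand{\bldy}{{\bm{y}}}
\newcommand{\Interval}[1]{{\langle #1 \rangle}}
\newcommand{\eqed}{\hspace*{\fill}$\square$}
\newcommand{\etal}{\emph{et al.}}

\title{Sector--Disk Codes Require \\ Fields of Superpolynomial Size}
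\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A sector--disk (SD) code is a linear code of $m \times n$ arrays with
  $\rho$ parity symbols in each row and $s$ global parity symbols, which
  recovers from any $\rho$ block (column) erasures combined with any $s$
  symbol erasures. We prove that such codes do not exist in general over
  fields of polynomial size. For fixed $m \ge 2$, $\rho \ge 2$, and
  $\varepsilon > 0$, the field must have at least $n^{m-\varepsilon}$
  elements when $n$ is large and $s$ lies between a power of $\log n$
  and $(n-\rho)/2$. For square arrays with $\rho = 2$ and $s = n$, it
  must have $n^{\Omega(\log\log n/\log\log\log n)}$ elements. The bounds
  also apply to linear subcodes of interleaved MDS codes that correct
  block errors and symbol errors with the smallest possible redundancy.
\end{abstract}

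\begin{IEEEkeywords}
  Arc,
  array code,
  block erasure,
  field size,
  partial MDS code,
  Reiger bound,
  sector--disk code,
  symbol erasure.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}

A storage system has to survive the loss of whole devices and, at the same
time, the loss of scattered symbols on the devices that remain. The usual
model is an $m \times n$ array over $F = \GF(q)$ with one column per
device. A \emph{block erasure} removes a column, and a \emph{symbol
erasure} removes one entry. Recovering from $\rho$ block erasures together
with $s$ symbol erasures takes a redundancy of at least $\rho m + s$.

This redundancy is attained by a Reed--Solomon code of length $mn$, and,
for $s = m$, by the codes of Roth and Vontobel~\cite{RV}, in which an
interleaved code of length $n$ is followed by a different scrambler in each
column. In both cases a field of size about $mn$ is enough. In neither
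case, however, is a row of the stored array protected by parity symbols of
its own. Designers of disk arrays want such protection, since it allows a
lost symbol to be rebuilt by reading one row. The codes that offer it at
redundancy exactly $\rho m + s$ are the \emph{sector--disk (SD) codes} of
Plank, Blaum, and Hafner~\cite{PBH}. They include the partial MDS (PMDS)
codes of Blaum, Hafner, and Hetzler~\cite{BHH}.

Roth and Vontobel pointed out that the codes of~\cite{BHH} need a field
that is much larger than the array. This is still true of all general
constructions of SD codes, whose field size is exponential in
$\min\{s,n-\rho\}$. In this paper, we show that no construction can bring
the field size down to a polynomial in $mn$. Our main result
(Theorem~\ref{thm:main}) has the following consequences.

\begin{itemize}
\item
Every row raises the exponent of the field size by one. For fixed
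$m \ge 2$, $\rho \ge 2$, and $\varepsilon > 0$ there is a constant $C$ such
that, for large $n$ and $(\log n)^C \le s \le (n-\rho)/2$, every SD code
satisfies
\begin{align*}
  q &\ge n^{m-\varepsilon} \; .
\end{align*}

\item
Two block erasures (the RAID-6 case) already force a superpolynomial field.
For $m = s = n$ and $\rho = 2$,
\begin{align*}
  q &\ge n^{\Omega(\log\log n/\log\log\log n)} \; .
\end{align*}

\item
Correcting $\tau$ block \emph{errors} corresponds to $\rho = 2\tau$, so the
bounds cover every $\tau \ge 1$. In particular, there are parameters for
which the scrambled codes of~\cite{RV} have optimal redundancy over a field
of linear size, while every linear code with the same redundancy and
correction capability and with protected rows needs a field of
superpolynomial size.
\end{itemize}

The bounds hold in every characteristic. They are asymptotic, they concern
codes that are linear over their symbol alphabet, and they remain far below
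the field size of the known constructions. For $\rho = 1$ we obtain only a
bound of order $n^{4/3}$ (Theorem~\ref{thm:simplified}), and we do not know
whether polynomial fields suffice in that case.

\subsection{Paper Overview}
\label{sec:overview}

Section~\ref{sec:simplified} defines SD codes and explains how an erasure
pattern gives rise to an \emph{arc}, that is, to the columns of a
parity-check matrix of a maximum-distance separable (MDS) code. A first,
simplified, argument with two rows then yields the bound of order
$n^{4/3}$.

Section~\ref{sec:arcs} is about arcs alone. It shows that a family of $A^L$
arcs of length $L$ in $F^c$ spans roughly $A^{c-1}$ distinct hyperplanes or
more, provided that $c \ge \log q$ and that $L$ is much larger than $c$. In
particular, $A$ cannot be much larger than $q$.

Section~\ref{sec:main} proves the main bound by counting the arcs that a
single SD code contains. One row provides a family with $A \approx n$. The
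hyperplanes spanned by such a family cut out many different subcodes of the
code of the next row. The two parity checks of that row identify each of
its positions, so the choice of positions multiplies $A$ by about $n$.
After $m$ rows we have $A \approx n^m$. The section ends with examples, and
the appendix contains the proof of one lemma.

\subsection{Related Work}
\label{sec:related}

SD codes over fields of linear size are known for $s = 1$~\cite{BHH} and
for $s = 2$~\cite{BPSY}; see~\cite{HY} for further constructions with small
parameters. A PMDS code (also called a maximally recoverable locally
repairable code) corrects $\rho$ \emph{arbitrary} erasures in each row and
$s$ more, so it is an SD code. General constructions of SD codes are
obtained in this way. Following Gopalan~\etal~\cite{GHJY}, the works of
Mart\'{\i}nez-Pe\~{n}as and Kschischang~\cite{MK}, Cai~\etal~\cite{CMST},
and Gopi and Guruswami~\cite{GG} led to the field size
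\begin{align*}
  \bigl( O(\max\{m,n\}) \bigr)^{\min\{s,n-\rho\}} \; ;
\end{align*}
see the survey~\cite{BG}. Smaller fields have been reached by relaxing the
definition, as in~\cite{LL} and~\cite{CS}.

The closest earlier lower bound is that of Gopi, Guruswami, and
Yekhanin~\cite{GGY}: for fixed $\rho$ and $s \ge 2$, a PMDS code with
$m \ge s$ rows satisfies $q = \Omega(m \, n^{1+\min\{\rho,s-2\}})$. Their
proof erases unrelated sets of $\rho+1$ positions in different rows. An SD
code is not required to correct such patterns, so their bound does not
apply to it, and we know of no published superlinear lower bound for SD
codes. Note also that the exponent of $n$ in~\cite{GGY} is at most
$\rho+1$, whereas ours is unbounded already for $\rho = 2$.

Several of our tools are borrowed. The proof of
Theorem~\ref{thm:simplified} ends with the standard bound on non-incident
points and lines~\cite{Haemers}; bounds of this kind were applied to
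maximally recoverable codes in~\cite{GGY} and~\cite{Grid}.
Lemma~\ref{lem:projection} is a form of Han's inequality~\cite{Han}, and
the way it enters the proof of Theorem~\ref{thm:hyperplanes} resembles the
lower bounds for two-query locally decodable codes~\cite{DS}.
Lemma~\ref{lem:extraction} uses the known device of conditioning on a few
variables in order to make the others nearly
independent~\cite{RT},~\cite{BGK}. It plays the role that containers play
in the counting of plane arcs~\cite{RW},~\cite{Nenadov}. The weighted
second-moment computation in Lemma~\ref{lem:short} is in the spirit of
planting arguments such as~\cite{MNSZ}.

\subsection{Notation}
\label{sec:notation}

As in~\cite{RV}, we write $\Interval{n}$ for $\{0,1,\ldots,n-1\}$, and rows
and columns are numbered from~$0$. Column $j$ of a matrix $H$ is $H_j$, and
$(H)_T$ is the sub-matrix with column set $T$. Logarithms are to base~$2$,
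and $\Ent(\cdot)$ and $\Exp[\cdot]$ denote entropy and expectation.

A \emph{point} of a vector space over $F$ is a subspace of dimension~$1$,
and a \emph{hyperplane} is a subspace of codimension~$1$. A \emph{list} is
an ordered tuple. We call $t$ points \emph{linearly independent} if their
span has dimension $t$. If the point $x$ does not lie in the subspace $P$,
then its \emph{projection from $P$} is the point $(x+P)/P$ of the quotient
space. Lists are projected entry by entry.

For $L \ge c \ge 2$, an \emph{$(L,c)$-arc} is a list of $L$ points in a
space of dimension $c$, every $c$ of which are linearly independent. The
first $c-2$ points lie in $q+1$ hyperplanes, each containing at most one
more point of the arc, so
\begin{align}
  \label{eq:arclength}
  L &\le q + c - 1 \; .
\end{align}
Two arcs are \emph{equivalent} if some linear isomorphism between their
spaces maps the first list to the second, in order. Within one space of
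dimension $c$, an equivalence class has at most $q^{c^2}$ members.

\section{Sector--Disk Codes and a Simplified Bound}
\label{sec:simplified}

In this section we set up the linear algebra that is used throughout the
paper (Sections~\ref{sec:definition} and~\ref{sec:patterns}), and we apply
it to two rows of the array (Section~\ref{sec:tworows}).

\subsection{Code Definition}
\label{sec:definition}

\begin{definition}
\label{def:SD}
Let $m$, $n$, $\rho$, and $s$ be positive integers such that
$k = m(n-\rho) - s$ is positive. An \emph{$(m,n,\rho,s)$ SD code} over $F$
is a linear $[mn,k]$ code $\Code$ of $m \times n$ arrays with the following
two properties.
\begin{list}{}{\settowidth{\labelwidth}{\textup{(S2)}}%
               \settowidth{\leftmargin}{\textup{(S2)...}}}
\item[\textup{(S1)}]
For every $h \in \Interval{m}$ there is a linear $[n,n{-}\rho,\rho{+}1]$
code $\code_h$ that contains row $h$ of every array in $\Code$.
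\item[\textup{(S2)}]
No nonzero array in $\Code$ has its support contained in the union of
$\rho$ columns and $s$ further positions.\eqed
\end{list}
\end{definition}

The row codes $\code_h$ may differ from one another, and they need not be
Reed--Solomon codes. If $\rho \ge 2$, then deleting a column from all the
arrays produces an $(m,n{-}1,\rho{-}1,s)$ SD code of the same dimension. It
is therefore enough to prove lower bounds for small $\rho$.

\subsection{Erasure Patterns and Arcs}
\label{sec:patterns}

Fix an $(m,n,\rho,s)$ SD code $\Code$. Its space of global syndromes is
\begin{align*}
  V &= (\code_0 \times \code_1 \times \cdots \times \code_{m-1})/\Code \; ,
\end{align*}
which has dimension $s$. Let $\sigma_h : \code_h \to V$ send a word to the
class of the array that has this word in row $h$ and is zero elsewhere. For
$S \subseteq \Interval{n}$ with $|S| \ge \rho$, let $\code_h(S)$ consist of
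the words of $\code_h$ that are supported within $S$, and put
\begin{align*}
  W_h(S) &= \sigma_h\bigl( \code_h(S) \bigr) \; .
\end{align*}
Since $\code_h$ is MDS, the dimension of $\code_h(S)$ is $|S|-\rho$.

Let $Z$ be a set of at least $\rho$ columns. A \emph{$Z$-pattern} is a
family $\Pat = (S_h)_{h \in I}$, where $I \subseteq \Interval{m}$ and
$Z \subseteq S_h \subseteq \Interval{n}$, whose \emph{slack}
\begin{align*}
  s - \sum_{h \in I} \bigl( |S_h| - \rho \bigr)
\end{align*}
is nonnegative. We think of $S_h$ as the erased positions in row $h$, and
of the slack as the number of symbol erasures that can still be tolerated.
We say that $\Pat$ \emph{uses} the rows in $I$, and we write
\begin{align*}
  U(\Pat) &= \sum_{h \in I} W_h(S_h) \; .
\end{align*}

\begin{lemma}
\label{lem:patterns}
Let $\Pat$ be a $Z$-pattern with slack $c$, and let $U = U(\Pat)$.
\begin{list}{}{\settowidth{\labelwidth}{\textup{(iii)}}%
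               \settowidth{\leftmargin}{\textup{(iii)...}}}
\item[\textup{(i)}]
The space $V/U$ has dimension $c$.
\item[\textup{(ii)}]
Suppose that $\Pat$ uses row $h$. Let $J$ be a set of at most $c$ columns
outside $S_h$, and let $\Pat'$ be obtained by adding $J$ to $S_h$. Then
\begin{align}
  \label{eq:points}
  p_j &= \bigl( U + W_h(S_h \cup \{j\}) \bigr)/U \; , \quad j \in J \; ,
\end{align}
are linearly independent points that span $U(\Pat')/U$.
\item[\textup{(iii)}]
Suppose that $\Pat$ does not use row $h$. If $|T \cap Z| \ge \rho$ and
$|T| \le c + \rho$, then the map $\code_h(T) \to V/U$ induced by $\sigma_h$
is injective. It is bijective when $|T| = c + \rho$.
\end{list}
\end{lemma}

\begin{IEEEproof}
An element of the kernel of $\prod_{h \in I} \code_h(S_h) \to V$ is an
array in $\Code$ that is supported on $\rho$ columns of $Z$ and $s-c$
further positions. By~(S2) it is zero, so $\dim U = s-c$, which is~(i).

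For each $j \in J$, some word of $\code_h(S_h \cup \{j\})$ is nonzero at
$j$. These words, together with $\code_h(S_h)$, span
$\code_h(S_h \cup J)$. Hence the $p_j$ span $U(\Pat')/U$, and part~(i)
shows that each $p_j$ has dimension~$1$ and that their span has dimension
$|J|$. This proves~(ii).

For~(iii), adjoin $S_h = T$ to $\Pat$ and apply part~(i) to the resulting
$(T \cap Z)$-pattern.
\end{IEEEproof}

By part~(ii), when $L \ge c \ge 2$, every list of $L$ distinct columns
outside $S_h$ defines through~(\ref{eq:points}) an $(L,c)$-arc in $V/U$. We
call it an \emph{arc of $\Pat$ in row $h$}.

The next lemma provides a pattern with a prescribed slack that leaves
several rows untouched.

\begin{lemma}
\label{lem:start}
Let $\nu$ be a positive integer with $k \ge (\nu-\frac12)(n-\rho)$. Let
$\rho \le |Z| \le n/4$ and $0 \le c \le s - |Z|$. Then $m \ge \nu$, and
there is a $Z$-pattern with slack $c$ that uses row~$0$, uses none of the
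rows $1,\ldots,\nu-1$, and has $|S_0| \le 3n/4$.
\end{lemma}

\begin{IEEEproof}
The assumption on $k$ says that $s \le (m-\nu+\frac12)(n-\rho)$, and in
particular $m \ge \nu$. Write
\begin{align*}
  s - c - (|Z| - \rho) &= u(n-\rho) + v \; , \quad 0 \le v < n-\rho \; .
\end{align*}
Then $0 \le u \le m-\nu$. Put $S_h = \Interval{n}$ for
$\nu \le h < \nu+u$. If $v \le (n-\rho)/2$, let $S_0$ consist of $Z$ and
$v$ more columns. Otherwise $u < m-\nu$; in this case take $S_0 = Z$, and
let $S_{\nu+u}$ be a superset of $Z$ of size $v+\rho$.
\end{IEEEproof}

\subsection{A Bound from Two Rows}
\label{sec:tworows}

The following bound is weaker than our main result, but it holds also for a
single block erasure.

\begin{theorem}
\label{thm:simplified}
Suppose that there is an $(m,n,1,s)$ SD code over $F$ of dimension
$k \ge \frac32(n-1)$, and that $z = \min\{s-3,\lfloor n/4 \rfloor\}$ is at
least~$3$. Then
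\begin{align*}
  (q+1)^3 &\ge \binom{z}{2} \binom{\lceil n/4 \rceil}{2} \; .
\end{align*}
In particular, $q = \Omega(n^{4/3})$ when $s = \Omega(n)$.
\end{theorem}

\begin{IEEEproof}
Take a set $Z$ of $z$ columns, and let $\Pat$ be given by
Lemma~\ref{lem:start} with $\nu = 2$ and $c = 3$. We work in the projective
plane of $V/U(\Pat)$. Row~$0$ provides an arc of length
$\lceil n/4 \rceil$, which has $\binom{\lceil n/4 \rceil}{2}$ distinct
secant lines. Row~$1$ provides a point for every pair $T \subseteq Z$,
namely the image of $W_1(T)$. These $a = \binom{z}{2}$ points are distinct,
by Lemma~\ref{lem:patterns}(iii) applied to the union of two pairs. None of
them lies on a secant, by the same lemma applied to the pattern of
slack~$1$ that defines the secant.

The plane has $\theta = q^2+q+1$ lines. A random line passes through a
given point with probability $p = (q+1)/\theta$, and through two given
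points with probability $1/\theta \le p^2$. So the number of our points on
it has mean $ap$ and variance at most $ap$. By Chebyshev's inequality, at
most $\theta/(ap) \le (q+1)^3/a$ lines miss all of them.
\end{IEEEproof}

\section{Hyperplanes Spanned by a Family of Arcs}
\label{sec:arcs}

This section makes no reference to SD codes. We say that a set of arcs in
$F^c$ \emph{spans} a hyperplane if the hyperplane is the span of $c-1$
points that belong to one and the same arc in the set. Our goal is the
following theorem.

\begin{theorem}
\label{thm:hyperplanes}
Let $R \ge 4$, $c \ge \max\{16,\log q\}$, and $L \ge c^{6R^2}$ be integers,
and let $A \ge 1$ be a real number. Every set $\Arcs$ of at least $A^L$
distinct $(L,c)$-arcs in $F^c$ spans at least
\begin{align*}
  \bigl( A^{1-1/R} \, q^{-6/R} \bigr)^{c-1}
\end{align*}
hyperplanes.
\end{theorem}

We first replace $\Arcs$ by a set $X$ of about $A$ points or more, whose
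random samples are almost always contained in an arc of $\Arcs$. It then
remains to show that a hyperplane through $c-1$ random points of $X$
contains few other points of $X$. Section~\ref{sec:lemmas} prepares these
steps, and Section~\ref{sec:hyperplaneproof} combines them.

\subsection{Three Lemmas}
\label{sec:lemmas}

The first lemma says that among $R$ projections with independent centers,
one loses at most a fraction $1/R$ of the information. It will be used
again in Section~\ref{sec:step}.

\begin{lemma}
\label{lem:projection}
Let $P_1,\ldots,P_R$ be subspaces of a finite-dimensional space over $F$
whose sum is direct. Let $\Lists$ be a nonempty set of lists of equal
length, all of whose entries are points outside that sum. Then, for some
$t$, the lists in $\Lists$ have at least $|\Lists|^{1-1/R}$ distinct
projections from $P_t$.
\end{lemma}

\begin{IEEEproof}
Choose a complement $P_0$ of the sum and a basis of $P_0$. Represent each
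point by the unique vector whose component in $P_0$ has $1$ as its first
nonzero coordinate. A list is then described by $(u_0,u_1,\ldots,u_R)$,
where $u_t$ is the list of components in $P_t$. Its projection from $P_t$
determines all the $u_i$ with $i \ne t$. For a uniformly random list in
$\Lists$, the chain rule gives
\begin{align*}
  \sum_{t=1}^R \Ent\bigl( u_t \bigm| (u_i)_{i \ne t} \bigr)
    &\le \sum_{t=1}^R \Ent\bigl( u_t \bigm| (u_i)_{i < t} \bigr)
     \le \log |\Lists| \; .
\end{align*}
Hence $\Ent\bigl( (u_i)_{i \ne t} \bigr) \ge (1-1/R)\log|\Lists|$ for some
$t$.
\end{IEEEproof}

By a \emph{sample} from a set $X$ we mean a list whose entries are drawn
from $X$ uniformly and independently. Given $\Arcs$, we call a list of
points \emph{admissible} if its entries are distinct and occur, in some
order, in a single arc of $\Arcs$. Every sub-list of an admissible list is
admissible, and is linearly independent if it has at most $c$ entries.

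\begin{lemma}
\label{lem:extraction}
Under the assumptions of Theorem~\ref{thm:hyperplanes}, there is a nonempty
set $X$ of at least $A/16$ points such that a sample of length
$c^{2R^2+2}$ from $X$ is admissible with probability at least
$1 - c^{-2R}$.
\end{lemma}

The proof is an entropy computation, given in
Appendix~\ref{sec:extraction}.

The failure probability in Lemma~\ref{lem:extraction} may be far larger
than $1/|X|$, so the lemma does not by itself prevent a typical hyperplane
from containing many points of $X$. The next lemma shows that most of those
points must then depend on only a few of the points that span the
hyperplane.

\begin{lemma}
\label{lem:short}
Let $c \ge 2$, $b$, and $\ell$ be positive integers with
$(c^2/b)^\ell \le q^{-2}$. Let $X$ be a set of points in $F^c$ such that a
sample of length $b$ from $X$ is an arc with probability at least $1-\eta$.
Draw a sample $(x_1,\ldots,x_{c-1})$ from $X$, let $W$ be its span, and
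draw $y$ uniformly from the set $W \cap X$ of points of $X$ in $W$. Then
the probability that $W$ is a hyperplane and $y$ is not in the span of
fewer than $\ell$ of the $x_i$ is at most $(c+1)\eta + 2/q$.
\end{lemma}

\begin{IEEEproof}
Call a hyperplane \emph{light} if it contains fewer than $|X|/q^2$ points
of $X$. Linearly independent points $x_1,\ldots,x_{c-2}$ lie in $q+1$
hyperplanes. Hence $W$ is a light hyperplane with probability at most
$(q+1)/q^2 \le 2/q$.

Define a symmetric function $G$ on lists of $c$ points of $X$ as follows.
If the list spans a hyperplane $W'$ that is not light, and every sub-list
of length at most $\ell$ is linearly independent, then
$G = |X|/|W' \cap X|$. Otherwise $G = 0$. Thus $0 \le G \le q^2$. Let $g$
be the expectation of $G$ on a sample from $X$. The factor
$|X|/|W' \cap X|$ converts a uniform choice of the last point in $X$ into a
uniform choice in $W' \cap X$. So the probability in the lemma is at most
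$g + 2/q$, and it suffices to prove that $g \le (c+1)\eta$. We may assume
that $g > 0$.

We first claim that if some of the $c$ arguments of $G$ are fixed to
linearly independent points, then the expectation of $G$ over the other
arguments is at most $c$. Indeed, if $G > 0$ then the list is linearly
dependent, so one of the arguments that are not fixed lies in the span of
the remaining $c-1$. Those $c-1$ points then span $W'$. Given them, the
argument in question falls in $W'$ with probability $|W' \cap X|/|X|$. Each
of the at most $c$ choices of this argument therefore contributes at
most~$1$ to the expectation.

Now let $\bldy$ be a sample of length $b$, and let $I$ and $I'$ be
independent uniformly random $c$-subsets of its positions. Let
$\bar{G}(\bldy)$ be the average of $G(\bldy_I)$ over $I$. Then
$\Exp[\bar{G}] = g$ and
\begin{align*}
  \Exp\bigl[ \bar{G}^2 \bigr]
    &= \Exp\bigl[ G(\bldy_I) \, G(\bldy_{I'}) \bigr] \; .
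\end{align*}
Fix $I$ and $I'$. If $|I \cap I'| \le \ell$, then the common entries are
linearly independent whenever $G(\bldy_I) > 0$, and the claim bounds the
expectation of the product by $cg$. In every case that expectation is at
most $q^2 g$. Moreover,
\begin{align*}
  \Prob\bigl\{ |I \cap I'| > \ell \bigr\}
    &\le \binom{c}{\ell} \Bigl( \frac{c}{b} \Bigr)^{\ell}
     \le q^{-2} \; .
\end{align*}
It follows that $\Exp[\bar{G}^2] \le (c+1)g$. If $\bar{G}(\bldy) > 0$ then
$\bldy$ is not an arc. So, by the Cauchy--Schwarz inequality,
\begin{align*}
  \eta &\ge \Prob\{ \bar{G} > 0 \}
        \ge \frac{g^2}{\Exp[\bar{G}^2]}
        \ge \frac{g}{c+1} \; ,
\end{align*}
as required.
\end{IEEEproof}

\subsection{Counting the Hyperplanes}
\label{sec:hyperplaneproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:hyperplanes}]
Let $X$ be as in Lemma~\ref{lem:extraction}, and write $b = c^{2R^2+2}$ and
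$\eta = c^{-2R}$. By~(\ref{eq:arclength}) we have $q \ge c^{R^2}$. Let
$\ell$ be the smallest integer with $c^\ell \ge q^{1/R^2}$. Then
\begin{align}
  \label{eq:ell}
  c &\le q^{1/R^2} \; , &
  c^\ell &\le q^{2/R^2} \; , &
  R\ell &\le c \; ,
\end{align}
where the last inequality follows from the second and from $\log q \le c$.
Also, $(c^2/b)^\ell = c^{-2R^2\ell} \le q^{-2}$.

Draw a sample $(x_1,\ldots,x_{c-1})$ from $X$, with span $W$. Call it
\emph{good} if it is admissible and if at least half of the points of
$W \cap X$ lie each in the span of fewer than $\ell$ of the $x_i$. By
Lemma~\ref{lem:short} and Markov's inequality, the sample fails to be good
with probability at most
\begin{align*}
  \eta + 2\bigl( (c+1)\eta + 2/q \bigr) &\le 1/4 \; .
\end{align*}
Put $M = 3 q^{5/R} |X|^{1/R}$. We claim that
\begin{align}
  \label{eq:claim}
  \Prob\bigl\{ \textrm{the sample is good and $|W \cap X| > M$} \bigr\}
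    &< 1/4 \; .
\end{align}

Suppose that~(\ref{eq:claim}) is false, and let $M' = M/(2c^\ell)$. Say
that a point $x$ is \emph{tied} to a list $Y$ of $c-2$ points if $Y$ has a
(possibly empty) sub-list $J$ of length less than $\ell$ such that at least
$M'$ points of $X$ lie in $x + \Span(J)$ but not in $\Span(J)$. A list of
length at most $c$ has at most $c^\ell$ sub-lists of length less than
$\ell$. Hence, in the event of~(\ref{eq:claim}), at least $M'$ points of
$X$ have the same support, of size less than $\ell$, with respect to the
basis $x_1,\ldots,x_{c-1}$ of $W$. Any $x_i$ in that support is tied to the
list of the other $c-2$ points. By symmetry, $x_1$ is tied to
$(x_2,\ldots,x_{c-1})$ with probability at least $1/(4c)$.

Next draw, independently, a uniform point $x \in X$ and $R$ samples
$Y_1,\ldots,Y_R$ of length $c-2$. By Jensen's inequality, $x$ is tied to
all of them with probability at least $(4c)^{-R} \ge 2\eta$. The combined
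list $(x,Y_1,\ldots,Y_R)$ has length at most $b$. So, with probability at
least $\eta$, it is admissible and $x$ is tied to every $Y_t$. Fix
$Y_1,\ldots,Y_R$ for which this happens for at least $\eta|X|$ points $x$.
Among these points there is a set $X'$ with
\begin{align*}
  |X'| &\ge c^{-2R-R\ell} \, |X|
\end{align*}
whose members are all tied through the same sub-lists $J_1,\ldots,J_R$.

For $x \in X'$, the list $(x,J_1,\ldots,J_R)$ is admissible and has length
at most $R\ell \le c$, so it is linearly independent. We may therefore
apply Lemma~\ref{lem:projection} to the subspaces $P_t = \Span(J_t)$ and to
the points of $X'$, regarded as lists of length~$1$. For some $t$, we get
at least $|X'|^{1-1/R}$ distinct subspaces $x + P_t$. Any two of them meet
in $P_t$, and each contains at least $M'$ points of $X$ outside $P_t$.
Hence $M' |X'|^{1-1/R} \le |X|$, and by~(\ref{eq:ell}),
\begin{align*}
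  M &\le 2 c^{2R+(R+1)\ell} \, |X|^{1/R}
     \le 2 q^{(4R+2)/R^2} |X|^{1/R} \; .
\end{align*}
This contradicts the choice of $M$ and proves~(\ref{eq:claim}).

Consequently, at least $\frac12|X|^{c-1}$ lists in $X^{c-1}$ are admissible
and span a hyperplane with at most $M$ points of $X$. Each such hyperplane
is spanned by at most $M^{c-1}$ lists. So $\Arcs$ spans at least
$(|X|/(2M))^{c-1}$ hyperplanes, and
\begin{align*}
  \frac{|X|}{2M}
    &= \frac{|X|^{1-1/R}}{6 \, q^{5/R}}
     \ge \frac{A^{1-1/R}}{96 \, q^{5/R}}
     \ge \frac{A^{1-1/R}}{q^{6/R}} \; ,
\end{align*}
because $q^{1/R} \ge c^R > 96$.
\end{IEEEproof}

\section{Main Bound}
\label{sec:main}

We now return to SD codes. Section~\ref{sec:statement} states the main
theorem, Section~\ref{sec:step} shows what is gained from one additional
row, and Section~\ref{sec:induction} completes the proof. Consequences for
specific parameters are given in Section~\ref{sec:examples}.

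\subsection{Statement of the Bound}
\label{sec:statement}

In the next theorem, $\nu$ is roughly the number of rows that the
information symbols would fill, and $R$ controls the error in the exponent.

\begin{theorem}
\label{thm:main}
Let $\nu \ge 2$ and $R \ge 14\nu^2$ be integers. Suppose that there is an
$(m,n,\rho,s)$ SD code over $\GF(q)$ with $\rho \ge 2$ and with dimension
\begin{align*}
  k &\ge \bigl( \nu - \tfrac12 \bigr)(n-\rho) \; .
\end{align*}
Write $\tilde{n} = n-\rho+2$, and suppose that
\begin{align}
  \label{eq:size}
  (\log \tilde{n})^{3(7R^2)^\nu} &\le \min\{ s, \tilde{n}/8 \} \; .
\end{align}
Then
\begin{align*}
  q &\ge \tilde{n}^{\,\nu - 14\nu^2/R} \; .
\end{align*}
\end{theorem}

After deleting $\rho-2$ columns, we may and do assume in the proof that
$\rho = 2$ and $\tilde{n} = n$.

The quantity that we follow from row to row is defined as follows. For
$h \in \Interval{\nu}$, consider all $Z$-patterns with slack $c$ that use
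row $h$ and none of the rows $h+1,\ldots,\nu-1$. We let $N_h(Z,L,c)$ be the
number of equivalence classes among the $(L,c)$-arcs of these patterns in
row $h$.

\subsection{Passing from One Row to the Next}
\label{sec:step}

The next lemma multiplies the number of arcs, measured per point, by almost
$n$. In exchange, the arcs become shorter and the set of columns that are
erased in all the used rows shrinks by a factor of $R$.

\begin{lemma}
\label{lem:step}
Let $1 \le h < \nu$, and let $Z$ be a set of $Rz$ columns, where $R \ge 4$
and $z \ge 2$ are integers. Let $c$, $L$, $c'$, and $L'$ be integers with
\begin{gather*}
  c > |Z| \; , \qquad L \ge 3Rc^2 \; , \qquad c' = L + |Z| - 2 \; , \\
  \log q \le c' \le n/2 - 2 \; , \qquad L' \ge (c')^{6R^2} \; .
\end{gather*}
Suppose that $N_{h-1}(Z,L',c') \ge A^{L'}$, where $A \ge 1$. Then there is
a subset $Z^* \subseteq Z$ of size $z$ such that
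\begin{align*}
  N_h(Z^*,L,c)
    &\ge \Bigl( \tfrac12 \, (nA)^{1-2/R} \, q^{-7/R} \Bigr)^{L} \; .
\end{align*}
\end{lemma}

\begin{IEEEproof}
Write $e = c+z-2$ and $\Lambda = A^{1-1/R} q^{-6/R}$, and note that
$c \le e \le 2c < c'$. Let $\Spaces$ be the set of all subspaces $U(\Pat)$,
where $\Pat$ is a $Z$-pattern with slack $e$ that uses none of the rows
$h,\ldots,\nu-1$.

\emph{Step~1: Many subspaces are seen in row $h$.}
Let $T \supseteq Z$ be any set of $|Z|+L = c'+2$ columns, and let
$\Phi = W_h(T)$. We show that
\begin{align}
  \label{eq:traces}
  \bigl| \{ U \cap \Phi \,:\, U \in \Spaces \} \bigr|
    &\ge \Lambda^L q^{-e} \; .
\end{align}
From each class counted by $N_{h-1}(Z,L',c')$, choose one arc together with
a pattern $\Pat$ that defines it. By Lemma~\ref{lem:patterns}(iii), the
natural map $\Phi \to V/U(\Pat)$ is an isomorphism, and we use it to carry
the arc into $\Phi$. Inequivalent arcs remain distinct, so we obtain at
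least $A^{L'}$ arcs in the single space $\Phi$ of dimension $c'$. By
Theorem~\ref{thm:hyperplanes}, they span at least
$\max\{1,\Lambda^{c'-1}\} \ge \Lambda^L$ hyperplanes of $\Phi$.

Each of these hyperplanes contains the span of $c'-e$ points of one arc. By
Lemma~\ref{lem:patterns}(ii), that span equals $U(\Pat') \cap \Phi$, where
$\Pat'$ is obtained from the pattern of the arc by erasing $c'-e$ more
positions in row $h-1$. Here $U(\Pat') \in \Spaces$. A subspace of
codimension $e$ lies in at most $q^e$ hyperplanes, and~(\ref{eq:traces})
follows.

\emph{Step~2: The row checks identify the positions.}
Fix a $2 \times n$ parity-check matrix of $\code_h$. Its columns are
nonzero and no two of them are proportional. For $U \in \Spaces$, the map
$\code_h \to V/U$ is onto by Lemma~\ref{lem:patterns}(iii), so the subcode
$\sigma_h^{-1}(U)$ has codimension $e$ in $\code_h$. Choose for this
subcode an $(e+2) \times n$ parity-check matrix $H(U)$ whose first two rows
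are the fixed matrix.

Given $U \in \Spaces$ and a list $\bldj$ of $L$ distinct columns outside
$Z$, record the following data:
\begin{list}{}{\settowidth{\labelwidth}{\textup{(b)}}%
               \settowidth{\leftmargin}{\textup{(b)...}}}
\item[\textup{(a)}]
the matrix $(H(U))_Z$, and
\item[\textup{(b)}]
the list of points of $F^{e+2}$ that are spanned by the columns $H(U)_j$,
as $j$ runs through $\bldj$.
\end{list}
The first two coordinates of a point in~(b) reveal the index $j$, and then
also the scaling that gives the vector $H(U)_j$. Thus the data determine
$\bldj$ and $(H(U))_T$, where $T$ consists of $Z$ and the entries of
$\bldj$. The kernel of $(H(U))_T$ is
$\code_h(T) \cap \sigma_h^{-1}(U)$, and its image under $\sigma_h$ is
$U \cap W_h(T)$, so this subspace is determined as well.

There are at least $(n/2)^L$ lists $\bldj$, and~(\ref{eq:traces}) holds for
each of them. The data therefore take at least $(n\Lambda/2)^L q^{-e}$
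values. Part~(a) takes at most $q^{e|Z|}$ values, and
$e(|Z|+1) \le 2c^2$. Hence there is one matrix $H^*$ that occurs in~(a)
together with a set $\Lists$ of lists~(b) of size
\begin{align}
  \label{eq:lists}
  |\Lists| &\ge (n\Lambda/2)^L \, q^{-2c^2} \; .
\end{align}

\emph{Step~3: Choosing the erased columns.}
The lists in $\Lists$ need not be arcs, since~(S2) constrains row $h$ only
when it shares two erased columns with the other rows. We therefore erase a
part of $Z$ in row $h$, and we choose a part that keeps many lists
distinct.

Since $|Z|+1 \le e+2$, Lemma~\ref{lem:patterns}(iii) shows that the columns
of $H(U)$ indexed by $Z \cup \{j\}$ are linearly independent for every
$j \notin Z$. Split $Z$ into $R$ parts of size $z$, and apply
Lemma~\ref{lem:projection} to $\Lists$ and to the $R$ subspaces spanned by
the respective columns of $H^*$. We obtain a part $Z^*$, with span $P$,
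such that the lists in $\Lists$ have at least $|\Lists|^{1-1/R}$ distinct
projections in the space $F^{e+2}/P$, whose dimension is $e+2-z = c$.

Consider one of these projections, coming from $U = U(\Pat)$ and $\bldj$.
Adjoining $S_h = Z^*$ to $\Pat$ gives a $Z^*$-pattern $\Pat^*$ with slack
$c$ that uses none of the rows $h+1,\ldots,\nu-1$. The linear map
\begin{align*}
  \code_h &\to F^{e+2}/P \; , & w &\mapsto H(U) \, w + P \; ,
\end{align*}
is onto, because every vector in $F^n$ can be turned into a word of
$\code_h$ by changing two of its entries in $Z^*$. A word $w$ is in its
kernel if and only if $w - w' \in \sigma_h^{-1}(U)$ for some $w'$ supported
within $Z^*$, and such a $w'$ belongs to $\code_h$. The kernel is thus
\begin{align*}
  \sigma_h^{-1}(U) + \code_h(Z^*)
    &= \sigma_h^{-1}\bigl( U(\Pat^*) \bigr) \; ,
\end{align*}
which is also the kernel of the surjection $\code_h \to V/U(\Pat^*)$. This
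gives an isomorphism between $V/U(\Pat^*)$ and $F^{e+2}/P$. A word in
$\code_h(Z^* \cup \{j\})$ with entry $1$ at position $j$ is mapped to
$H(U)_j + P$. So the isomorphism carries the arc of $\Pat^*$ in row $h$
that is defined by $\bldj$ to the given projected list.

All the projected lists therefore belong to classes counted by
$N_h(Z^*,L,c)$, and each class contains at most $q^{c^2}$ of them.
By~(\ref{eq:lists}),
\begin{align*}
  N_h(Z^*,L,c) &\ge (n\Lambda/2)^{(1-1/R)L} \, q^{-3c^2} \; .
\end{align*}
The lemma follows, since $3c^2 \le L/R$ and
$(n\Lambda/2)^{1-1/R} \ge \frac12 (nA)^{1-2/R} q^{-6/R}$.
\end{IEEEproof}

\subsection{Induction over the Rows}
\label{sec:induction}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
We may assume that $q \le n^\nu$. Let $\lambda$ be the left-hand side
of~(\ref{eq:size}). Since $1 \le \lambda \le n/8$, we have
$\log\log n \ge 1$, and so
\begin{align}
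  \label{eq:logn}
  \log n &\ge \log \lambda \ge 3(7R^2)^\nu \; .
\end{align}
In particular, $8 \le n^{1/R}$. For $h \in \Interval{\nu}$, let
$z_h = 2R^{\nu-1-h}$, and define $c_h$ and $L_h$ downward from $h = \nu-1$
by
\begin{align*}
  c_{\nu-1} &= \bigl\lceil (\log n)^2 \bigr\rceil \; , \\
  L_h &= c_h^{6R^2} \; , \\
  c_{h-1} &= L_h + z_{h-1} - 2 \qquad (h \ge 1) \; .
\end{align*}
By~(\ref{eq:logn}), every $c_h$ exceeds $16$, $z_0$, and
$\nu \log n \ge \log q$, and we have $L_h \ge 3Rc_h^2$. Furthermore,
$c_{\nu-1} \le (\log n)^3$ and $c_{h-1} \le 2L_h \le c_h^{7R^2}$, whence
\begin{align}
  \label{eq:fits}
  c_0 + z_0 &\le 2L_0 \le \lambda \le \min\{ s, n/8 \} \; .
\end{align}

Put $\theta_h = (h+1)(1 - 10\nu/R)$, which lies between $0$ and $h+1$. We
show by induction on $h \in \Interval{\nu}$ that there is a set $Z_h$ of
$z_h$ columns such that
\begin{align}
  \label{eq:induction}
  N_h(Z_h,L_h,c_h) &\ge n^{\theta_h L_h} \; .
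\end{align}

For $h = 0$, let $Z_0$ be any set of $z_0$ columns. By~(\ref{eq:fits}),
Lemma~\ref{lem:start} provides a $Z_0$-pattern with slack $c_0$ that leaves
at least $n/4$ positions of row~$0$ unerased. These positions form at least
$(n/8)^{L_0}$ lists of $L_0$ distinct entries, and by
Lemma~\ref{lem:patterns}(ii) different lists define different arcs in the
same space. The number of classes is therefore at least
\begin{align*}
  (n/8)^{L_0} \, q^{-c_0^2} &\ge n^{(1 - 1/R - \nu/R)L_0}
     \ge n^{\theta_0 L_0} \; .
\end{align*}

For $h \ge 1$, apply Lemma~\ref{lem:step} with $Z = Z_{h-1}$, $z = z_h$,
$(L,c) = (L_h,c_h)$, $(L',c') = (L_{h-1},c_{h-1})$, and
$A = n^{\theta_{h-1}}$. Its conditions hold by the choice of the parameters
and by~(\ref{eq:fits}). We take $Z_h = Z^*$. The logarithm to base $n$ of
$\frac12 (nA)^{1-2/R} q^{-7/R}$ is at least
\begin{align*}
  1 + \theta_{h-1} - \frac{1 + 2\nu + 7\nu}{R} &\ge \theta_h \; ,
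\end{align*}
and this proves~(\ref{eq:induction}).

Finally, let $c = c_{\nu-1}$, and place in $F^c$ one representative of each
class counted in~(\ref{eq:induction}) for $h = \nu-1$. The space $F^c$ has
at most $(2q)^{c-1}$ hyperplanes, so Theorem~\ref{thm:hyperplanes} yields
\begin{align*}
  2q &\ge n^{(1-1/R)\theta_{\nu-1}} \, q^{-6/R} \; .
\end{align*}
Using $q \le n^\nu$ and $2 \le n^{1/R}$ once more, we conclude that
\begin{align*}
  \log_n q &\ge \nu - \frac{10\nu^2 + 7\nu + 1}{R}
            \ge \nu - \frac{14\nu^2}{R} \; ,
\end{align*}
where the last step uses $\nu \ge 2$.
\end{IEEEproof}

\begin{remark}
For $\rho = 2$, the proof invokes~(S2) only for pairs of columns within
$Z_0$, a set whose size $2R^{\nu-1}$ does not depend on $n$. The bound thus
holds even if block erasures are confined to a bounded number of columns
that are known in advance. Some uncertainty is needed, though. If only one
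specific pair of columns can be erased, then one can place a Reed--Solomon
codeword in the other columns and the row parities in that pair, and any
$q \ge m(n-2)$ will do.\eqed
\end{remark}

\begin{remark}
The assumption $\rho \ge 2$ is essential to Step~2 of
Lemma~\ref{lem:step}. A single row check fixes the scaling of a column but
does not reveal its index, and the factor $n$ is then lost. This is why the
case $\rho = 1$ remains open.\eqed
\end{remark}

\subsection{Examples}
\label{sec:examples}

The three examples below derive the statements made in
Section~\ref{sec:introduction}. Since every PMDS code is an SD code, the
bounds in the first two hold for PMDS codes too.

\begin{example}
\label{ex:fixed}
Fix $m \ge 2$, $\rho \ge 2$, and $\varepsilon \in (0,1)$. Take $\nu = m$,
$R = \lceil 28m^2/\varepsilon \rceil$, and $C = 3(7R^2)^m$. The condition
on $k$ in Theorem~\ref{thm:main} becomes $s \le (n-\rho)/2$. So, for all
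sufficiently large $n$, an $(m,n,\rho,s)$ SD code with
\begin{align*}
  (\log n)^C &\le s \le (n-\rho)/2
\end{align*}
requires $q \ge n^{m-\varepsilon}$. For instance, with four rows, two block
erasures, and $s = \lfloor \sqrt{n} \rfloor$, a code of length $4n$ needs a
field of size $n^{4-o(1)}$.\eqed
\end{example}

\begin{example}
\label{ex:square}
Let $m = s = n$ and $\rho = 2$, so that the redundancy is $3n$ and
$k = n(n-3)$. For large $n$, take
\begin{align*}
  \nu &= \left\lfloor \frac{\log\log n}{5 \log\log\log n} \right\rfloor
  \quad \textrm{and} \quad R = 28\nu^2 \; .
\end{align*}
Then $(7R^2)^\nu = 2^{(4+o(1))\nu\log\nu} \le (\log n)^{4/5+o(1)}$. The
left-hand side of~(\ref{eq:size}) is therefore $n^{o(1)}$, and
Theorem~\ref{thm:main} gives $q \ge n^{\nu-1/2}$. This grows faster than
every polynomial in the length $n^2$.\eqed
\end{example}

\begin{example}
\label{ex:errors}
We turn to the error model of~\cite{RV}. A linear code corrects every
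combination of $\tau$ block errors and $\vartheta$ symbol errors if and
only if it satisfies~(S2) with $\rho = 2\tau$ and $s = 2\vartheta$. If the
code is nonzero, its redundancy is then at least $2\tau m + 2\vartheta$
(the Reiger bound). A natural design starts from the $m$-level interleaving
of an MDS code of minimum distance $2\tau+1$, which handles the block
errors, and adds parity checks for the symbol errors. Such a design meets
the Reiger bound exactly when the result is an $(m,n,2\tau,2\vartheta)$ SD
code. Hence the condition $\rho \ge 2$ of Theorem~\ref{thm:main} holds for
every $\tau \ge 1$.

Take $m = n$ even, $\tau = 1$, and $\vartheta = n/2$. The construction
of~\cite[Section~III]{RV}, with MDS constituents, attains the Reiger bound
$3n$ over every field of size $q \ge n^2-1$. By Example~\ref{ex:square}, a
linear subcode of an interleaved $[n,n{-}2,3]$ code can do the same only if
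\begin{align*}
  q &\ge n^{\Omega(\log\log n/\log\log\log n)} \; .
\end{align*}
Thus, scrambling the columns lowers the required field size from
superpolynomial to linear in the length of the code.\eqed
\end{example}

\appendices

\section{Proof of Lemma~\protect\ref{lem:extraction}}
\label{sec:extraction}

Write $b = c^{2R^2+2}$ and $B = c^5 b$. We first find a distribution $\mu$
on points that has high entropy and whose independent draws are almost
always admissible. We then pass to a uniform distribution.

Choose an arc uniformly from $\Arcs$, and let $(x_1,\ldots,x_L)$ be its
points in uniformly random order. This list has entropy at least
$L \log A$, and its distribution is invariant under permutations. Hence the
numbers
\begin{align*}
  a_t &= \Ent( x_{t+1} \mid x_1,\ldots,x_t ) \; ,
  \quad t \in \Interval{L} \; ,
\end{align*}
are nonincreasing. The space $F^c$ has at most $q^c \le 2^{c^2}$ points, so
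$0 \le a_t \le c^2$. By the chain rule, $L \log A \le tc^2 + La_t$, and
therefore
\begin{align*}
  a_t &\ge \log A - 1 \quad \textrm{for} \quad t \le L/c^2 \; .
\end{align*}
Let $u = c^{4R^2-9}$, so that $uB \le L/c^2$. Among the values
$t = 0,B,\ldots,(u-1)B$ there is one with $a_t - a_{t+B} \le c^2/u$. Fix
this $t$.

Condition on a value $\omega$ of $(x_1,\ldots,x_t)$. The points
$x_{t+1},\ldots,x_{t+B}$ then have a common marginal distribution
$\mu_\omega$. Let $D_\omega$ be the relative entropy of their joint
distribution with respect to the product distribution $\mu_\omega^B$.
Averaging over $\omega$, we have $\Exp[\Ent(\mu_\omega)] = a_t$ and
\begin{align*}
  \Exp[D_\omega]
    &= \sum_{i \in \Interval{B}} (a_t - a_{t+i})
     \le \frac{Bc^2}{u} = \gamma \; ,
\end{align*}
where $\gamma = c^{18-2R^2}$. So there is a value $\omega$ with
\begin{align*}
  \Ent(\mu_\omega) - D_\omega/\gamma &\ge \log A - 2 \; .
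\end{align*}
For this value, $\mu = \mu_\omega$ and $D = D_\omega$ satisfy
$\Ent(\mu) \ge \log A - 2$ and
\begin{align*}
  2D &\le 2(c^2+2)\gamma \le c^{21-2R^2} \le c^{-2R} \; .
\end{align*}
Let $\alpha$ be the probability that $B$ independent draws from $\mu$ form
an admissible list. The conditional joint distribution is supported on
admissible lists, so $D \ge \log(1/\alpha) \ge 1-\alpha$.

Next, let $\mu_1 \ge \mu_2 \ge \cdots$ be the probabilities of the points
under $\mu$, and put $i_0 = 2^{\Ent(\mu)-2} \ge A/16$. We claim that
$i\mu_i \ge c^{-4}$ for some index $i \ge i_0$. Otherwise, the total
probability $\beta$ of the indexes $i \ge i_0$ would satisfy
\begin{align*}
  \beta &\le c^{-4} \sum_{i=1}^{2^{c^2}} \frac{1}{i}
         \le c^{-4} (1 + c^2 \ln 2) < c^{-2} \; .
\end{align*}
In particular $i_0 > 1$, and by conditioning on whether the index is below
$i_0$ we would get the contradiction
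\begin{align*}
  \Ent(\mu) &\le 1 + \log i_0 + \beta c^2 < \Ent(\mu) \; .
\end{align*}

Fix such an index $i$, and let $X$ consist of the $i$ most likely points. A
draw from $\mu$ can be made as follows: with probability $i\mu_i$, mark the
draw and take a uniform point of $X$; otherwise, take a point from the
residual distribution. Among $B$ independent draws, the number of marked
ones is binomial with mean at least $cb$. By Chebyshev's inequality, it is
at least $b$ with probability at least $1/2$. Conditioned on this event,
the first $b$ marked draws are a sample from $X$, and they are admissible
whenever the whole list is. Hence a sample of length $b$ from $X$ fails to
be admissible with probability at most
$2(1-\alpha) \le 2D \le c^{-2R}$.\hfill\IEEEQED

\end{document}
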